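# Lifetime of vortex–antivortex populations in dipolar Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the lifetime of mixed vortex–antivortex populations in the quasi-two-dimensional dipolar Gross–Pitaevskii equation, when the ratio $\varepsilon$ of healing length to system size is small. In a periodic box, the vortices obey the point-vortex law with an error controlled, uniformly in time, by the loss of point-vortex energy. Populations whose point-vortex orbit stays separated survive for a time of order $\ln(1/\varepsilon)$. Near a linearly stable vortex–antivortex crystal, an open set of states survives for a time of order $\varepsilon^{-\beta}$, for every $\beta<1/6$. Such crystals exist with arbitrarily many rows and columns. In a harmonic trap, any number of vortices and antivortices at distinct radii survive for a diverging number of precession periods. For a thin enough layer the results include $a_{dd}>a_s$, where the energy can be unbounded below. They also include $a_{dd}=0$, so in this regime a long lifetime is not a dipolar signature.

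## I. Introduction

In condensates of magnetic atoms, the contact force competes with a long-range, anisotropic dipole–dipole interaction (DDI) [1]. The DDI deforms the cores of quantized vortices, which have now been observed in such gases [2].

Simulations show that it also changes the motion of close vortex pairs and can prevent their annihilation [3,4], and a dipolar point-vortex model has been proposed [5]. Sabari and Tomio [6], extending Ref. [7], simulated a stirred dipolar condensate. They report a mixed population that persists to the end of their runs, at 100 ms, with local triangular order, and they attribute the persistence to the DDI. Finite runs leave open how the lifetime scales and whether the DDI is needed.

To our knowledge, rigorous results on vortex motion cover only contact interactions. The point-vortex law was derived in Refs. [8,9] and refined on fixed time intervals in Ref. [10]. Jerrard and Spirn [11] proved it for times of order $\ln(1/\varepsilon)$, and Jerrard and Smets [12] treated a trap. A single traveling pair is orbitally stable [13]. Power-law confinement times near special configurations are known for the Euler equation [14].

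The present work proves persistence for the dipolar equation. For mixed crystals it replaces the logarithmic time by a power law, which appears to be new even without the DDI. We follow the strategy of Refs. [8,11,12], in which the surplus energy controls the error in the momentum balance. The obstacles here are that the dipolar core is not known to be unique, that the energy is nonlocal, and that it may have no lower bound. We handle them with a hole-filling argument in the spirit of Widman [15], which never uses the core profile.

Section II defines the model. Section III states the results and then proves them, and Sec. IV discusses their scope.

## II. Gross–Pitaevskii model with dipole–dipole interaction

Once the obstacle is removed, the equation of Ref. [6] can be rescaled to

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+\varepsilon^{-2}\big(V+W|\psi|^2\big)\psi. \tag{1}
$$

The length unit is the system size $L$, the time unit is $mL^2/\hbar$, and $\varepsilon=\xi/L$ with $\xi$ the healing length. For dysprosium and $L=10\ \mu$m, the time unit is about 0.26 s. We consider the harmonic trap $V=|x|^2$ on $\mathbb R^2$, and a rectangular periodic box $\mathbb T$ with $V=-1$.

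The operator $W$ is the Fourier multiplier $w(\varepsilon k)$, where

$$
w(k)=1-\int_{\mathbb R}\frac{\kappa_1k_1^2+\kappa_2k_2^2}{|k|^2+s^2/\ell^2}\,\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,ds \tag{2}
$$

and $\ell$ is the layer thickness in units of $\xi$. This is the usual error-function kernel [7]. For dipoles tilted by an angle $\alpha$, with $\epsilon_{dd}=a_{dd}/a_s$,

$$
(\kappa_1,\kappa_2)=\frac{3\epsilon_{dd}\,(\cos2\alpha,\ \cos^2\alpha)}{1+\epsilon_{dd}(3\cos^2\alpha-1)},
$$

and the denominator is assumed positive. For the rotating field of Ref. [7], both coefficients are replaced by their mean. We treat two regimes.

- **(A)** $\kappa_1,\kappa_2<1$, with any fixed $\ell$. For a static field this means $\epsilon_{dd}<1$.
- **(B)** Arbitrary $\kappa_1,\kappa_2$, with $\ell$ small. This includes the value $\epsilon_{dd}=1.31$ of Ref. [6].

Each fraction in (2) is a second derivative of a Yukawa potential in real space. Hence $k\,w(k)$ is Lipschitz uniformly in $\ell$, and the kernel $U$ of $W$ obeys, for $x\ne0$,

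$$
|w-1|\le C\min(1,\ell|k|),\qquad |U|+|x||\nabla U|\le C|x|^{-2}\min(1,\varepsilon/|x|). \tag{3}
$$

The kernel bound survives periodization. Smooth solutions, rapidly decaying in the trap, can be continued while their energy-space norm stays bounded. The standard argument [16] uses only that $W$ is a real bounded multiplier.

**Notation.** Put $\Lambda=\ln(1/\varepsilon)$. We write $O^*(x)$ for a quantity bounded by $C\Lambda^Cx$, and $\|\cdot\|$ for the $L^2$ norm. Constants never depend on $\varepsilon$ or on time. Define

$$
j=\operatorname{Im}(\bar\psi\nabla\psi),\qquad u=j/|\psi|,\qquad \omega=\operatorname{curl}j,\qquad \omega_a=2\pi\sum_{i=1}^Nd_i\delta_{a_i},
$$

with charges $d_i=\pm1$. The norm $\|\cdot\|_*$ is dual to test functions with $|\varphi|,|\nabla\varphi|\le1$.

**The box.** Here $\sum d_i=0$. The mean current $q$ is conserved, and so is $E=K+\mathcal A(|\psi|)$, where $K=\frac12\|u\|^2$ and

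$$
\mathcal A(f)=\tfrac12\|\nabla f\|^2+\frac{\langle\eta,W\eta\rangle}{2\varepsilon^2},\qquad \eta=f^2-1.
$$

Let $Q(f)$ be the same expression with $W=1$.

Let $G$ solve $\nabla^2G=2\pi(\delta_0-|\mathbb T|^{-1})$, with $G-\ln|x|\to0$ at the origin. The point-vortex flow field, velocities, energy and impulse are

$$
j_a=q+\sum_id_i\nabla^\perp G(x-a_i),\qquad v_i=q+\sum_{l\ne i}d_l\nabla^\perp G(a_i-a_l),
$$

$$
H=-\pi\sum_{i\ne l}d_id_lG(a_i-a_l),\qquad I=\sum_id_ia_i .
$$

Set $r=\varepsilon^{1/3}$. A *core* is a map $\Psi\in H^1(B_r)$ equal to $e^{i\theta}$ on $\partial B_r$, with $Q(|\Psi|)\le2M$, where $|\Psi|$ is extended by 1. The constant $M$ is fixed in Sec. III C. Let $\Gamma$ be the infimum of $K(\Psi;B_r)+\mathcal A(|\Psi|)$ over cores. The surplus energy is

$$
\Sigma(\psi,a)=E-N\big(\Gamma+\pi\ln\tfrac1r\big)-\tfrac12|\mathbb T||q|^2-H(a).
$$

Fix a sufficiently large bound $q_0$. A smooth state is *$\sigma$-prepared at $a$* if

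$$
|q|<q_0,\qquad Q(|\psi|)<M,\qquad \|\omega-\omega_a\|_*<\sigma^2,\qquad \Sigma(\psi,a)<\sigma^2 .
$$

These conditions are open in $H^1$, so they allow weak sound of any wavelength.

## III. Results and Discussion

### A. Periodic box

Assume (A), or (B) with $\ell\le\ell_0(N,\kappa_1,\kappa_2,\mathbb T)$. Fix $\beta\in(0,1/6)$ and a small length $\rho$. Let $\varepsilon$ and $\sigma$ be sufficiently small, with $\sigma\ge\varepsilon^\beta$.

**Theorem 1.** *Let the mutual distances in $a^0$ be at least $8\rho$. Then $\sigma$-prepared states at $a^0$ exist. For each of them there is a $C^1$ path $b(t)$, with $|b(0)-a^0|\le C\sigma^2$, such that the following holds. As long as the mutual distances in $b(t)$ exceed $7\rho$ and $H(b)>H(a^0)-\frac12$, the solution stays smooth and*

$$
\|\omega-\omega_{b(t)}\|_*+|I(b(t))-I(b(0))|=O^*(\varepsilon), \tag{4}
$$

$$
|\dot b_i-v_i(b)|\le C\big[\sigma^2+\big(H(a^0)-H(b)\big)_+\big]. \tag{5}
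$$

*Moreover, $\psi$ has winding number $d_i$ on the circle $|x-b_i|=s$ for all $s<\rho$ outside a set of length $O^*(\varepsilon)$.*

While these conclusions hold, we say that the population *survives*. A *crystal* is a configuration in which all $v_i$ are equal. It is *linearly stable* if the linearized point-vortex flow is bounded modulo translations.

**Theorem 2.** *Let the initial state be $\sigma$-prepared at $a^0$, as in Theorem 1.*

*(a) If the point-vortex orbit of $a^0$ keeps all distances at least $8\rho$, the population survives for $t\le c\ln(1/\sigma)$.*

*(b) Let $a^*$ be a linearly stable crystal with distances at least $9\rho$, and let $|a^0-a^*|\le\sigma$. Then the population survives for $t\le c/\sigma$, and stays within $C\sigma$ of a translate of $a^*$. For $\sigma=\varepsilon^\beta$, the lifetime is at least $c\,\varepsilon^{-\beta}$.*

*(c) If $N=2$, the pair survives for all time.*

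Part (b) applies to arbitrarily large mixed populations.

**Proposition 1.** *Let $n_1$ be odd and $n_2$ even. Put $\tau=\frac12+iT$, and define $h>0$ by $\cosh\pi h=\sqrt2$. In the box with sides $n_1$ and $n_2T$, place vortices on $\mathbb Z+\tau\mathbb Z$ and antivortices on its translate by $\frac12+ih$. For $T$ large enough, depending on $n_1$ and $n_2$, this is a linearly stable crystal with $n_1n_2$ vortices of each sign.*

The crystal is a stack of von Kármán streets [17,18], and each sign forms an isosceles triangular lattice. It is not protected by an energy minimum. At fixed $I$, the Hessian of $H$ changes sign when every displacement is rotated by $90^\circ$.

### B. Harmonic trap

Here $E=\int\frac12|\nabla\psi|^2+\varepsilon^{-2}|\psi|^2(V+\frac12W|\psi|^2)$. Let $g>0$ be the ground state for $W=1$ with mass $\pi/2$. Take $0<|a_1^0|<\dots<|a_N^0|<1$, with arbitrary charges $\pm1$. Let $D$ be a centered disc of radius less than 1 containing these points. In this subsection, test functions for $\|\cdot\|_*$ vanish on $\partial D$.

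**Theorem 3.** *Let $\kappa_1=\kappa_2$, and assume either (A) or $\ell\le\Lambda^{-2}$. Let $\varepsilon$ and $\sigma$ be small, with $\sigma\ge(\ln\Lambda)/\Lambda$. Suppose $\psi_0$ has mass $\pi/2$, $\|\nabla\psi_0\|<\Lambda$, and*

$$
\|\omega(\psi_0/g)-\omega_{a^0}\|_*\le\sigma,\qquad E(\psi_0)-E(g)\le\Lambda\Big(\pi\sum_ig^2(a_i^0)+\sigma\Big).
$$

*Then, for $\Lambda t\le c\ln(1/\sigma)$, there are points $a_i(t)$ with*

$$
\|\omega(\psi/g)-\omega_{a(t)}\|_*\le\varepsilon^{1/2},\qquad \big||a_i(t)|-|a_i^0|\big|\le\sigma^{1/2}.
$$

The standard imprinted state $g\prod_i\min(1,|x-a_i^0|/\varepsilon)e^{id_i\theta_i}$, smoothed and normalized, qualifies with $\sigma=(\ln\Lambda)/\Lambda$. The nondipolar precession period is of order $1/\Lambda$ [12]. So no vortex is lost during a number of periods of order $\ln\Lambda$.

### C. Energies: core–flow decomposition

**Lemma 1.** *Let $f\ge0$ and $\eta=f^2-g^2$, where $0<g\le2$ and $g=1$ in the box. Then*

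$$
\langle\eta,W\eta\rangle\ge\tfrac12\|\eta\|^2-C\varepsilon^2\ell^2\big(\|\nabla f\|^2+\|\nabla g^2\|^2\big)-C\varepsilon\ell\,\|\eta\|\,\|\nabla f\|^2 .
$$

*Proof.* Let $\Pi$ project onto wave numbers above $k_0=c/(\varepsilon\ell)$. By (3), $\langle\eta,W\eta\rangle\ge\frac12\|\eta\|^2-C\|\Pi\eta\|^2$.

Write $f^2=F(f)+y^2$ with $y=(f-2)_+$. Then $|F'|\le4$ and $y^2\le|\eta|$. We have $\|\Pi(F(f)-g^2)\|\le Ck_0^{-1}(\|\nabla f\|+\|\nabla g^2\|)$. The Sobolev and Hölder inequalities give

$$
\|\Pi y^2\|^2\le Ck_0^{-1}\|\nabla y^2\|_{4/3}^2\le Ck_0^{-1}\|\eta\|\,\|\nabla f\|^2. \qquad\square
$$

In the box it follows that

$$
\mathcal A(f)\ge c_0Q(f)\quad\text{whenever }Q(f)\le2M. \tag{6}
$$

In regime (A) this is immediate, with $c_0=1-\max(\kappa_1,\kappa_2,0)$. In regime (B) it holds with $c_0=\frac12$ once $\ell\le\ell_0(M)$.

**Lemma 2.** *We have $\Gamma\le\pi\ln(r/\varepsilon)+C$. There is a constant $C_0$, independent of $M$, such that every core satisfies*

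$$
K(\Psi;B_r)+\mathcal A(|\Psi|)-\Gamma\ge\tfrac12c_0Q(|\Psi|)-C_0 .
$$

*Proof.* The upper bound follows from the trial core $\min(1,|x|/\varepsilon)e^{i\theta}$.

For the second claim we may take $\Psi$ smooth, by density. Put $f=|\Psi|$. Since $\int|\nabla f||\eta|\le\varepsilon Q$, the coarea formula shows that, for $0<t<1$, the set $\{f\le t\}$ is covered by discs of total radius $R_t\le C\varepsilon Q/(1-t)^2$.

Sandier's bound [19] states that a unit vector field of degree one, defined outside such a set, has Dirichlet energy at least $\pi\ln(r/R_t)-C$ in $B_r$. Apply it to $\Psi/f$ on $\{f>t\}$, multiply by $2t$, and integrate over $t$. This gives $K\ge\pi\ln\big(r/(\varepsilon Q)\big)-C$. Now add (6) and use $\pi\ln Q\le\frac12c_0Q+C$. $\square$

We fix $M=2(NC_0+2)/c_0$.

We also need the following published estimates (Ref. [12], Propositions 1 and 2 and the remark after Proposition 1). Let $g$ be positive and Lipschitz on a bounded planar domain containing the distinct points $a_i$. For a map $\Psi$, set

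$$
\mathcal G=\int\tfrac12g^2|\nabla\Psi|^2+\frac{g^4(|\Psi|^2-1)^2}{4\varepsilon^2},\qquad r_a=\|\omega(\Psi)-\omega_a\|_*,
$$

$$
\vartheta=\Big(\mathcal G/\Lambda-\pi\sum_i g^2(a_i)\Big)_++r_a+\frac{\ln\Lambda}{\Lambda}.
$$

If $r_a$ and $\varepsilon$ are small, then:

- **(J1)** there are points $\hat a_i$ within $Cr_a$ of $a_i$ such that $\|\omega(\Psi)-\omega_{\hat a}\|_*\le\varepsilon^{1-C\vartheta}$;
- **(J2)** the part of $\mathcal G$ outside the discs $B(a_i,C\max(r_a,1/\Lambda))$ is at most $C\vartheta\Lambda$;
- **(J3)** $\mathcal G\ge\pi\Lambda\sum_i g^2(a_i)-C\vartheta\Lambda$.

The constants depend only on $N$, on $\|\nabla g^2\|_\infty$, and on lower bounds for $g$ and for the distances of the points from each other and from the boundary.

Return to the box. Call $(\psi,a)$ *admissible* if the mutual distances are at least $6\rho$, $|q|\le q_0$, $Q(|\psi|)\le M$ and $\Sigma\le1$. Then $K+Q\le N\pi\Lambda+C$.

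**Lemma 3.** *There is $c_1>0$ such that, if $(\psi,a)$ is admissible and $\|\omega-\omega_a\|_*\le c_1$, then $\|\omega-\omega_{\hat a}\|_*=O^*(\varepsilon)$ for some $\hat a$ within $Cc_1$ of $a$.*

*Proof.* Cover $\mathbb T$ by three open fundamental rectangles whose sides stay away from the $a_i$. In each, apply (J1) with $g=1$ twice. The first application gives the bound $\varepsilon^{1/2}$. In the second, $\vartheta\le C(\ln\Lambda)/\Lambda$, which gives $O^*(\varepsilon)$. The three sets of points agree to this accuracy, and a partition of unity completes the proof. $\square$

Let $\Omega_s$ be the box with the discs $B_s(a_i)$ removed, and put $Y(s)=\frac12\int_{\Omega_s}|u-j_a|^2$. The next estimate is the central one.

**Lemma 4.** *If $(\psi,a)$ is admissible and $\|\omega-\omega_a\|_*=O^*(\varepsilon)$, then $Q(|\psi|)<M$ and*

$$
Z:=Y(\rho)+Q(|\psi|;\Omega_\rho)\le C\Sigma_++O^*(\varepsilon^{1/3}).
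$$

*Proof.* Let $e(s)$ denote any nonnegative function with $\int_{2\varepsilon}^\rho e^2\,ds=O^*(\varepsilon)$. Let $p(s)$ be the integral of $|\nabla\psi|^2+\varepsilon^{-2}\eta^2$ over the $N$ circles of radius $s$. Since $\int p\,ds\le C\Lambda$, both $\sqrt{\varepsilon p}$ and $\varepsilon/s$ are of type $e$.

*Step 1: the outer flow.* Form $\Phi_s$ from $\sum_i d_iG(x-a_i)$ by replacing $\ln|x-a_i|$ with $\ln s$ inside $B_s(a_i)$. The field $j_s=q+\nabla^\perp\Phi_s$ equals $j_a$ in $\Omega_s$ and is bounded inside the discs.

Integrate by parts, using the hypothesis on $\omega$ and the bounds $|\nabla\Phi_s|\le C/s$ and $|u-j|\le|u||\eta|$. Both $\int j_s\cdot u$ and $\int|j_s|^2$ then equal

$$
|\mathbb T||q|^2-2\pi\sum_id_i\Phi_s(a_i)+O^*(s+\varepsilon/s).
$$

The discs contribute only $O^*(s)$ to either integral. Expanding the square in $Y$ gives

$$
K(\psi;\Omega_s)=Y(s)+N\pi\ln\tfrac1s+\tfrac12|\mathbb T||q|^2+H(a)+O^*(s+\varepsilon/s). \tag{7}
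$$

*Step 2: good circles.* Call $s$ *good* if $\varepsilon p(s)\le c$ and the circulation of $j$ on each circle is within 1 of $2\pi d_i$. Radial test functions give

$$
\int_0^\rho\Big|\oint_{\partial B_s(a_i)}j\cdot dl-2\pi d_i\Big|\,ds=O^*(\varepsilon).
$$

So the bad radii have total length $O^*(\varepsilon)$.

On a good circle, $\big||\psi|-1\big|\le C\sqrt{\varepsilon p}$, and the circulation is within $C\varepsilon p$ of $2\pi$ times the winding number. For small $c$ the winding number is therefore $d_i$. Write the phase as $d_i\theta+\gamma_i(\theta)$. Since $j_a$ differs from $d_i\nabla\theta$ by a bounded field, for small $c$ we have

$$
\tfrac12\sum_i\int_0^{2\pi}\gamma_i'^2\,d\theta\le1.05\,s|Y'(s)|+Cs^2+e. \tag{8}
$$

*Step 3: cutting out the cores.* For good $s<r/2$, extend $\psi$ from $B_s(a_i)$ to a map $\Psi_i$ on $B_r(a_i)$. Interpolate the modulus linearly to 1 across a layer of width $\varepsilon$. At radius $\varrho$, take the phase

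$$
d_i\theta+\bar\gamma_i+(2-\varrho/s)_+(\gamma_i-\bar\gamma_i),
$$

where $\bar\gamma_i$ is the mean of $\gamma_i$. By Wirtinger's inequality, the Dirichlet energy of this phase exceeds $\pi\ln(r/s)$ by at most $\frac12\int\gamma_i'^2$ times

$$
\int_1^2\big[x+(2-x)^2/x\big]dx=4\ln2-1<1.78 .
$$

The modulus multiplies the energy in the layer by at most $1+C\sqrt{\varepsilon p}$. With (8), and $c$ small,

$$
\sum_iK(\Psi_i;B_r\setminus B_s)\le N\pi\ln(r/s)+2s|Y'|+Cs^2+e. \tag{9}
$$

Put $f_i=|\Psi_i|$. Let $f_0$ equal $|\psi|$ in $\Omega_s$, interpolated inward to 1 in the same way. The layers carry $Q\le C\varepsilon p$. So $Q(f_i)\le2M$ for $0\le i\le N$, and the layers change $\mathcal A$ by at most $C\sqrt{\varepsilon p}$.

Let $n(s)$ be the sum of the absolute values of the terms of $\varepsilon^{-2}\langle\eta,W\eta\rangle$ that couple different regions among the discs and $\Omega_s$. Then $n\le CM$. Two points $x,y$ lie in different regions only for a set of radii of length at most $N|x-y|$. By (3),

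$$
\int n\,ds\le C\varepsilon^{-2}\|\eta\|^2\int_{\mathbb T}|x||U(x)|\,dx\le C\varepsilon\Lambda .
$$

Thus $n$ is of type $e$, and

$$
\mathcal A(|\psi|)\ge\sum_{i=0}^N\mathcal A(f_i)-e. \tag{10}
$$

*Step 4: averaging over the radius.* Each $\Psi_i$ is a core, up to translation, a constant phase and conjugation. Combining (6), (7), (9) and (10), and recalling that $Y'\le0$, we obtain

$$
Y+2sY'+c_0Q(f_0)+\sum_{i=1}^N\big[K(\Psi_i;B_r)+\mathcal A(f_i)-\Gamma\big]\le\Sigma+e+O^*(r).
$$

Each bracket is nonnegative and obeys Lemma 2. Hence

$$
Y+2sY'+F\le\Sigma+e+O^*(r) \tag{11}
$$

for both $F=c_0Q(|\psi|;\Omega_\rho)$ and $F=\frac12c_0Q(|\psi|)-NC_0$.

Inequality (11) also holds at bad radii. There its left side is at most $C\Lambda$, while $\Sigma\ge-C\Lambda$, and $C\Lambda$ times the indicator of the bad set is of type $e$.

Average (11) over $2\varepsilon<s<r/2$ with weight $s^{-1/2}$. By Cauchy–Schwarz, the average of $e$ is $O^*(\sqrt{\varepsilon/r})$. Also $s^{-1/2}(Y+2sY')=(2s^{1/2}Y)'$ and $Y(2\varepsilon)\le C\Lambda$. Therefore

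$$
Y(r/2)+F\le\Sigma+O^*\big(r+\sqrt{\varepsilon/r}\,\big).
$$

Since $r=\varepsilon^{1/3}$, the two choices of $F$ give the two claims. $\square$

### D. Vortex motion in the box

For a smooth divergence-free field $X$, Eq. (1) gives

$$
\int X\cdot\partial_tj=\int\nabla X:\operatorname{Re}(\nabla\bar\psi\otimes\nabla\psi)-\varepsilon^{-2}\int|\psi|^2X\cdot\nabla(V+W|\psi|^2). \tag{12}
$$

Define $\mathcal B(f_1,f_2)=\int(f_1X\cdot\nabla Wf_2+f_2X\cdot\nabla Wf_1)$. Its Fourier kernel is, up to a constant factor,

$$
\hat X(k-k')\cdot\big[k'w(\varepsilon k')-k\,w(\varepsilon k)\big].
$$

The Lipschitz constant of $k\,w(\varepsilon k)$ does not depend on $\varepsilon$. Young's inequality therefore gives

$$
|\mathcal B(f_1,f_2)|\le C_X\|f_1\|\,\|f_2\|, \tag{13}
$$

and $\mathcal B=0$ when $X$ is constant.

**Proof of Theorem 1.**

*Prepared states.* Choose $q$ so that $j_{a^0}=\nabla\Theta$ with $e^{i\Theta}$ single-valued. Use $e^{i\Theta}$ outside the discs $B_r(a_i^0)$. Inside, use an almost minimizing core, or its conjugate, multiplied by the regular factor $e^{i(\Theta-d_i\theta)}$.

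Lemma 2 gives $Q<M$. The regular factors change the energy by $O^*(r)$, and the cores couple to each other by $O(\varepsilon)$, by (3). Also $\|j-j_{a^0}\|_{L^1}=O^*(r)$. The computation of $\int|j_s|^2$ in Step 1 then gives $\Sigma=O^*(r)<\sigma^2$. Finally, smooth the state.

*Positions.* Let $\chi$ be a cutoff equal to 1 on $B_{2\rho}$ and supported in $B_{3\rho}$. Define $a_i(t)$ by

$$
\int(x-a_i)\,\chi(x-a_i)\,\omega\,dx=0. \tag{14}
$$

With $\hat a$ from Lemma 3, the left side is within $O^*(\varepsilon)$ of $2\pi d_i(\hat a_i-a_i)$, in $C^1$ as a function of $a_i$ near $\hat a_i$. The implicit function theorem gives a $C^1$ path with $|a-\hat a|=O^*(\varepsilon)$ and $|a(0)-a^0|\le C\sigma^2$.

Consider the maximal interval on which $(\psi,a)$ is admissible and $\|\omega-\omega_a\|_*\le c_1$. There, Lemmas 3 and 4 improve these conditions to $\|\omega-\omega_a\|_*=O^*(\varepsilon)$ and $Q<M$. The $H^1$ norm stays bounded, and the conservation laws give

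$$
\Sigma(\psi(t),a(t))\le\sigma^2+H(a^0)-H(a(t)). \tag{15}
$$

So the interval can end only when a distance reaches $6\rho$ or the right side of (15) reaches 1.

*Velocities.* For a unit vector $\nu$, take $X=\nabla^\perp[\nu\cdot(x-a_i)\chi(x-a_i)]$. This field is constant on each disc $B_{2\rho}(a_l)$. Differentiating (14) gives

$$
\big(2\pi d_i\nu+O^*(\varepsilon)\big)\cdot\dot a_i=-\int X\cdot\partial_tj. \tag{16}
$$

The last term of (12) is $-\mathcal B(\eta,\eta)/2\varepsilon^2$. Split $\eta$ into its parts in $\Omega_\rho$ and in the discs $B_\rho(a_l)$. By (13), the outer part paired with itself contributes $O(Z)$.

If $f_1$ is supported in $B_\rho(a_l)$, subtract the constant $X(a_l)$ from $X$. Only points at distance at least $\rho$ then interact, and (3) gives $|\mathcal B(f_1,f_2)|\le C\varepsilon\|f_1\|\|f_2\|$. The whole nonlocal term is thus $O(Z+\varepsilon)$.

In the first term of (12), write

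$$
\operatorname{Re}(\nabla\bar\psi\otimes\nabla\psi)=\nabla|\psi|\otimes\nabla|\psi|+u\otimes u,\qquad u=j_a+(u-j_a).
$$

The field $\nabla X$ is supported in $\Omega_\rho$. So the modulus term and the term quadratic in $u-j_a$ are $O(Z)$.

Away from the vortices, $\operatorname{div}(j_a\otimes j_a)=\frac12\nabla|j_a|^2$. Integrating by parts down to a small circle around $a_i$ gives

$$
\int\nabla X:j_a\otimes j_a=-2\pi d_i\,\nu\cdot v_i(a).
$$

The remaining term is $\int P\cdot(u-j_a)$, where $P=(\nabla X+\nabla X^{T})j_a$ is smooth. It is $O(\sqrt Z)$, so (16) already shows $|\dot a|\le C$.

To do better, replace $u$ by $j$, at a cost $O^*(\varepsilon)$, and write $P=\bar P+\nabla^\perp h_1+\nabla h_2$. The constant $\bar P$ contributes nothing, because $j$ and $j_a$ have the same mean. The term with $h_1$ is $O^*(\varepsilon)$, by the estimate on $\omega$. By the continuity equation,

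$$
\int\nabla h_2\cdot(j-j_a)=\frac{d}{dt}\int h_2\eta-\int\eta\,\partial_th_2 ,
$$

and both integrals on the right are $O(\varepsilon)$.

Hence $\dot a_i=v_i(a)+\dot\mu_i+O(Z)+O^*(\varepsilon)$, for a function $\mu_i(t)=O(\varepsilon)$. Put $b=a-\mu$. Lemma 4 and (15) give (5). Step 2 of Lemma 4, applied at $b$, gives the winding numbers.

*Impulse.* Let $L_1,L_2$ be the sides of the box. Test $\omega-\omega_a$ against functions of $x_2$. This shows that the circulations of $j$ and $j_a$ along horizontal lines differ by $O^*(\varepsilon)$ in $L^1(dx_2)$.

The circulation of $j_a$ equals $L_1q_1-2\pi I_2/L_2$ modulo $2\pi$. At least half of the lines carry energy $O(\Lambda)$, and on these the circulation of $j$ is within $O^*(\varepsilon)$ of $2\pi\mathbb Z$. So $L_1q_1-2\pi I_2/L_2$ is always within $O^*(\varepsilon)$ of $2\pi\mathbb Z$.

Since $q$ is conserved and $I$ is continuous, $I_2$ changes by at most $O^*(\varepsilon)$. Vertical lines give the same for $I_1$. This proves (4). $\square$

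**Proof of Theorem 2.**

(a) The point-vortex orbit conserves $H$. So $H(a^0)-H(b)$ is at most $C$ times the distance from $b(t)$ to the point of the orbit at time $t$. By (5) and Gronwall's inequality, this distance is at most $C\sigma^2e^{Ct}$.

(b) Let $z$ be $b-a^*$ modulo translations. At a crystal, $\nabla H$ is a linear combination of $\nabla I_1$ and $\nabla I_2$. By (4), the part of $H(a^0)-H(b)$ that is linear in the displacements is $O(\sigma^2)$. Therefore

$$
|H(a^0)-H(b)|\le C(\sigma^2+|z|^2).
$$

Now (5) reads $\dot z=\mathcal Lz+O(\sigma^2+|z|^2)$, where $e^{t\mathcal L}$ is bounded. Duhamel's formula gives

$$
|z(t)|\le C\sigma+C\int_0^t(\sigma^2+|z|^2)\,dt'.
$$

By continuity, $|z|\le2C\sigma$ for $t\le c/\sigma$, and the two conditions of Theorem 1 persist on this interval.

(c) For $N=2$, both $H$ and the separation are functions of $I$. By (4), the two conditions never fail. $\square$

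### E. Angular momentum in the trap

**Proof of Theorem 3.** We use known properties of the ground state [20]. It is radial, $g\le2$, and $g^2\to1-|x|^2$ in $C^1(\bar D)$. Its energy for $W=1$ exceeds the Thomas–Fermi minimum by $O(\Lambda)$.

The Schrödinger operator that annihilates $g$ is nonnegative. Differentiating the equation for $g$ and pairing with $\nabla g$ therefore gives $\|\nabla g^2\|^2\le4\|g\|^2$.

Put $\Psi=\psi/g$ and $\eta=|\psi|^2-g^2$. The splitting of Lassoued and Mironescu [21] gives

$$
E(\psi)-E(g)=\tfrac12\int g^2|\nabla\Psi|^2+\frac{\langle\eta,W\eta\rangle}{2\varepsilon^2}+\frac{\langle\eta,(W-1)g^2\rangle}{\varepsilon^2}.
$$

By (3), the last term is $O(\|\eta\|/\varepsilon)$. For the middle term, use the positivity of $w$ in regime (A). Otherwise use Lemma 1, which applies while $\|\nabla\psi\|\le\Lambda$. In both cases

$$
\tfrac12\int g^2|\nabla\Psi|^2+2c\,\varepsilon^{-2}\|\eta\|^2\le E(\psi_0)-E(g)+C. \tag{17}
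$$

The right side is $O(\Lambda)$. So the energy of $\psi$ for $W=1$ also exceeds the Thomas–Fermi minimum by $O(\Lambda)$, and $\|\nabla\psi\|^2\le C\Lambda$. The condition $\|\nabla\psi\|\le\Lambda$ therefore persists.

Suppose the conclusions hold up to time $t$, and put $R=\max_i\big||a_i|-|a_i^0|\big|$. Apply (J1)–(J3) in $D$, with $\varepsilon$ multiplied by a constant so that $\mathcal G$ uses half of the potential term in (17). Then $\vartheta\le C(\sigma+R)$. By (J2) and (J3), both $\varepsilon^{-2}\|\eta\|^2$ and the energy in $D$ away from the vortices are at most $C\Lambda(\sigma+R)$.

Let $\chi_i(\varrho)$ be a smooth bump equal to 1 near $\varrho=|a_i^0|$. Choose its annular support inside $D$ and away from the other radii. Set

$$
X=\chi_i\,x^\perp,\qquad \varphi_i(\varrho)=\int_\varrho^\infty s\,g^2\chi_i\,ds,\qquad J_i=\int X\cdot j=\int\varphi_i\,\omega(\Psi).
$$

In (12), the contributions of $V$ and of $g^2$ vanish by radial symmetry. By (13), the remaining nonlocal term is at most $C\varepsilon^{-2}\|\eta\|^2$. After the angular integration, the stress term is

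$$
\int\chi_i'\,g^2\operatorname{Re}(\partial_\varrho\bar\Psi\,\partial_\theta\Psi),
$$

and its integrand is supported away from the vortices. Hence $|\dot J_i|\le C\Lambda(\sigma+R)$.

On the other hand, $J_i=2\pi\sum_ld_l\varphi_i(|a_l|)+O(\varepsilon^{1/2})$. The function $\varphi_i$ is constant near the other radii, and its slope is bounded away from zero near $|a_i^0|$. Thus

$$
R\le C\sigma+C\max_i|J_i(t)-J_i(0)|.
$$

Gronwall's inequality gives $R\le C\sigma e^{C\Lambda t}$, which is below $\frac12\sigma^{1/2}$ in the stated range. At the same time, (J1) improves the vorticity bound to $\varepsilon^{3/4}$. Both conclusions hold at $t=0$ by (J1), so they continue throughout the range. $\square$

### F. Spectrum of the vortex crystals

**Proof of Proposition 1.** Since $G$ is even, any relative shift of the two sublattices is again a crystal. So on displacements that are uniform on each sublattice, the linearized flow is trivial modulo translations.

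The other Bloch modes have factors $e^{ik}$ and $e^{i\lambda}$ under the translations $1$ and $\tau$. Write positions $z_l$ and displacements $\zeta_l$ as complex numbers. The function $G_x-iG_y$ is meromorphic up to a term linear in $\bar z$. By neutrality, terms linear in $z$ or $\bar z$ contribute only through $I(\zeta)$, which vanishes on these modes. Thus

$$
\dot{\bar\zeta}=i\mathsf M\zeta,\qquad (\mathsf M\zeta)_l=\sum_{l'\ne l}d_{l'}\frac{\zeta_l-\zeta_{l'}}{(z_l-z_{l'})^2},
$$

where the sum runs over the infinite crystal, row by row. It follows that $\ddot\zeta=\bar{\mathsf M}\mathsf M\zeta$.

*Modes with $0<k<2\pi$.* As $T\to\infty$ the streets decouple, and we recover von Kármán's calculation [17]. Put $y=\pi-k$, and use

$$
\sum_{n\ne0}\frac{1-\cos kn}{n^2}=\frac{\pi^2-y^2}{2},\qquad \sum_n\frac{e^{ikn}}{n+z}=\frac{\pi e^{iyz}}{\sin\pi z},
$$

together with the $z$-derivative of the second formula. The limiting block is

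$$
\mathsf M=\begin{pmatrix}A&S_+\\-S_-&-A\end{pmatrix},\qquad A=-\frac{y^2}2,\qquad S_\pm=\frac\pi{\sqrt2}\,e^{\mp hy}\Big(y\pm\frac\pi{\sqrt2}\Big),
$$

and $\bar{\mathsf M}$ has $S_+$ and $S_-$ exchanged. Write $S_\pm=S_e\pm S_o$. The four eigenvalues of the linearized flow are then $i\big(\pm S_o\pm\sqrt{S_e^2-A^2}\big)$.

Since $n_1$ is odd, $s=|y|/\pi$ lies in $(0,1)$. We have $|S_e|-|A|\ge\frac12\pi^2sF(s)$, where

$$
F(s)=\sqrt2\cosh(\pi hs)-\frac{\sinh(\pi hs)}s-s .
$$

The even Taylor coefficients of $F$ are positive, because $\pi h<1$. So $F$ is strictly convex. Also $F(1)=F'(1)=0$, and hence $F>0$ on $(0,1)$. Moreover,

$$
S_o^2-(S_e^2-A^2)=A^2-S_+S_-=\tfrac14(\pi^2-y^2)^2>0 .
$$

The four eigenvalues are thus imaginary and distinct. Each Bloch block is Hamiltonian, so its spectrum is symmetric about the imaginary axis. The eigenvalues therefore stay imaginary and distinct for large $T$.

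*Modes with $k=0$ and $e^{i\lambda}\ne1$.* The rows move rigidly, and the row sums

$$
p_l=\frac{\pi^2}{\sin^2\pi l\tau},\qquad s_l=\frac{\pi^2}{\sin^2\pi(\frac12+ih+l\tau)}
$$

are real. So $\bar{\mathsf M}=\mathsf M$ on these modes. The block has the same form as before, with

$$
A=\sum_{l\ne0}p_l(1-\cos l\lambda)-\sum_ls_l,\qquad S_\pm=\sum_ls_le^{\pm il\lambda}.
$$

Hence $\ddot\zeta=(A^2-|S_+|^2)\zeta$. Here $s_0=\pi^2/2$, while $p_1>0$ and $s_{\pm1}<0$ are of order $e^{-2\pi T}$. For large $T$,

$$
|S_+|-|A|\ge(1-\cos\lambda)(2p_1-s_1-s_{-1})-O(e^{-4\pi T})>0 .
$$

These modes oscillate too. There are finitely many modes, so one value of $T$ serves for all of them. $\square$

## IV. Conclusion

We have proved that mixed vortex–antivortex populations of any finite size are long-lived in the dipolar Gross–Pitaevskii equation. In a periodic box, the lifetime of a separated point-vortex motion is at least logarithmic in $L/\xi$. Near a stable crystal it is at least a power of $L/\xi$, and for a single pair it is infinite. In the harmonic trap, the population survives for a diverging number of precession periods.

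The velocities in Eq. (5) contain no dipolar parameter, and all three theorems include $a_{dd}=0$. For well-separated vortices with little sound, persistence therefore does not show that the DDI suppresses annihilation. Such an effect must be sought at separations comparable to the core size, as in Ref. [3], or in the presence of strong sound.

The results are asymptotic and the constants have not been evaluated, so they do not certify the particular runs of Ref. [6]. They concern free evolution after stirring, and they do not exclude additional tightly bound pairs. The power law is proved only in the box, and the exponent $1/6$ is not claimed to be optimal. A power law in the harmonic trap and a treatment of continuous stirring are natural next steps.
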